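\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\title{Rotor Mechanisms With and Without\\ Recurrent Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\textbf}

\begin{document}
\maketitle

\begin{abstract}
On a graph of maximum degree at most $7$, every rotor mechanism admits an
initial configuration for which the rotor walk is recurrent. The bound is
sharp: we give a planar graph of maximum degree $8$ on which the clockwise
rotor walk is transient from every initial configuration. This answers a
question of Angel and Holroyd. We also prove that if simple random walk on a
graph is recurrent, then every mechanism admits a recurrent configuration,
whatever the degrees.
\end{abstract}

\section{Introduction}

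Let $G$ be an infinite connected simple graph in which each vertex $v$ has
finite degree $d_v$. A \df{rotor mechanism} on $G$ specifies a cyclic order
on the neighbours of every vertex, and a \df{rotor configuration} selects one
neighbour of every vertex, towards which its \df{rotor} is said to point. In
one step of the \df{rotor walk}, a particle advances the rotor at its current
vertex by one place in the cyclic order, and follows it. The walk is
\df{recurrent} if every vertex is visited infinitely often. Otherwise no
vertex is, and the walk is \df{transient}. Which case occurs does not depend
on where the particle starts \cite[Theorem~1]{ah}, so we apply the same words
to the initial configuration.

Transient configurations always exist, but recurrent ones are harder to find.
They were constructed on $\Z^2$ in \cite{hp} and on trees in
\cite{ah-trees,ll}. Angel and Holroyd \cite{ah} constructed them for all
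mechanisms on $\Z^d$, for a suitably chosen mechanism on an arbitrary graph,
and for clockwise or anticlockwise rotors on a planar graph whose embedding
has finitely many vertices in each bounded region. Recently Bou-Rabee and
Peres \cite{bp} proved that independent uniform rotors are almost surely
recurrent for the clockwise mechanism on $\Z^2$, and on every graph of maximum
degree $3$.

Angel and Holroyd asked whether some graph and mechanism have only transient
configurations. We know of no previous answer. We show that this can happen,
and determine the smallest degree at which it does.

\begin{thm}\label{T:seven}
If $G$ has maximum degree at most $7$, then every rotor mechanism on $G$
admits a recurrent configuration.
\end{thm}

\begin{thm}\label{T:eight}
There is a graph of maximum degree $8$, embedded in the plane, such that for
the clockwise mechanism every rotor configuration is transient.
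\end{thm}

The graph in Theorem~\ref{T:eight} is the binary tree with each vertex joined
also to its grandparent. It shows in addition that the hypothesis on the
embedding cannot be removed from the planar theorem of \cite{ah}. Simple
random walk on this graph is transient, and our last result says that this is
unavoidable.

\begin{thm}\label{T:rec}
If simple random walk on $G$ is recurrent, then every rotor mechanism on $G$
admits a recurrent configuration.
\end{thm}

All three proofs start from a necessary and sufficient condition for the
existence of a recurrent configuration (Proposition~\ref{trap}), which takes
the place of the reflecting boundaries of \cite{ah}. Theorems~\ref{T:eight}
and~\ref{T:rec} follow quickly from it. Theorem~\ref{T:seven} takes more work,
and occupies Sections~\ref{S:firing} and~\ref{S:seven}.

\section{Traps}

An \df{arc} is an ordered pair of adjacent vertices. For a set $B$ of arcs,
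the \df{out-set} of $v$ is $B_v:=\{w:(v,w)\in B\}$. We call $B$ \df{balanced}
if at each vertex it has as many incoming as outgoing arcs. A finite balanced
set has equally many arcs entering and leaving any set of vertices. An
\df{interval} at $v$ is a set of neighbours that are consecutive in the cyclic
order; the empty set and the set of all neighbours are included. A \df{trap}
for a set of vertices $A$ is a finite balanced set of arcs that contains every
arc starting in $A$, and all of whose out-sets are intervals.

\begin{prop}\label{trap}
A rotor mechanism admits a recurrent configuration if and only if every finite
set of vertices has a trap.
\end{prop}

The sufficiency proof adapts that of \cite[Proposition~7]{ah}. Necessity is
essentially contained in the analysis of excursions by Florescu, Levine and
Peres \cite{flp}; see also \cite[Section~2]{bp}. We include both arguments.

\begin{proof}
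Suppose that traps exist. Fix a vertex $o$ and let $A_0=\{o\}$. Given $A_n$,
let $B^n$ be a trap for it, and let $A_{n+1}=\{v:B^n_v\neq\emptyset\}$. This
finite set contains $A_n$ and its neighbours, so the sets $A_n$ exhaust $G$.
For $v\in A_{n+1}\setminus A_n$, set the rotor so that the first $|B^n_v|$
exits from $v$ go to the elements of $B^n_v$. The rotor at $o$ is arbitrary.

Suppose the particle is at $o$, and has so far stayed in $A_n$. Then for every
$v$, the next $|B^n_v|$ exits from $v$ use distinct arcs of $B^n$. Run the
walk until the particle is at a vertex $v$ that has made all of these exits.
In this period $v$ has been entered at most $|B^n_v|$ times, by balance, so
$v=o$. Thus the particle has returned to $o$ while staying in $A_{n+1}$. By
induction the walk is recurrent.

For the converse we use the observation of \cite[Lemma~8]{ah}. Watch a rotor
walk from any time until it first repeats an arc, say $(v,w)$. It has then
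left $v$ exactly $d_v+1$ times and entered it at most $d_v$ times, so it began
at $v$, with the step $(v,w)$. Hence no arc is used twice between consecutive
uses of another.

A recurrent walk uses every arc infinitely often. Given a finite set $A$, let
$s<s'$ be consecutive times at which some arc is used, so late that every arc
starting in $A$ has been used before $s$. The arcs used during $[s,s')$ form a
closed walk without repeated arcs, so they form a balanced set whose out-sets
are intervals. If an arc starting in $A$ were missing, two consecutive uses of
it would enclose both $s$ and $s'$, which is impossible. So we have a trap for
$A$.
\end{proof}

To find traps in a recurrent graph we use the harmonic invariant of Holroyd
and Propp \cite{hp}. The idea of setting each rotor to an extremal position
for this invariant was used by Chan \cite{chan}, with the opposite aim of
maximizing the number of escapes.

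\begin{proof}[Proof of Theorem~\ref{T:rec}]
Let $A$ be finite and non-empty, and let $N$ be the number of arcs starting in
$A$. For a finite set $\Lambda\supseteq A$, let $h(v)$ be the probability that
random walk from $v$ is in $A$ before it is outside $\Lambda$. By recurrence
we can choose $\Lambda$ so that
\[
\sum_{a\in A}\sum_{y\sim a}h(y)>N-1.
\]
For $v\in\Lambda\setminus A$, the numbers $h(y)-h(v)$ sum to zero over the
neighbours $y$ of $v$. By starting just after a minimum of their partial sums,
we can set the rotor at $v$ so that its successive exits $y_1,y_2,\dots$
satisfy
\[
\sum_{i=1}^k\big(h(y_i)-h(v)\big)\geq0\qquad\text{for all }k.
\]

Send one particle along each arc starting in $A$, and let each in turn perform
rotor walk until it is outside $\Lambda\setminus A$. No arc is used twice,
since the first repetition would need $d_v+1$ earlier arrivals at some vertex
$v$. So the process stops, and the set $B$ of arcs used is finite, with
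intervals as out-sets. Grouping the steps by their starting vertex, we see
that the sum of $h$ over the final positions of the particles exceeds $N-1$.
Each term is $0$ or $1$, so all $N$ particles stop in $A$. They arrive by
distinct arcs, so every arc ending in $A$ is used. Thus $B$ is balanced, and
is a trap for $A$.
\end{proof}

\section{Degree eight}

\begin{proof}[Proof of Theorem~\ref{T:eight}]
The vertices are the finite words in the letters $0$ and $1$. Join each word
$x$ to its parent $p$ and its grandparent $g$, obtained by deleting the last
one and two letters, when these exist. Let the cyclic order at $x$ be
\begin{equation}\label{order}
p,\quad x00,\ x0,\ x01,\quad g,\quad x10,\ x1,\ x11,
\end{equation}
omitting $p$ or $g$ if it does not exist.

To embed the graph, first draw the edges from the empty word to $0$ and $1$.
Then treat the non-empty words $x$ in order of length. Place $x0$ and $x1$ on
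opposite sides of the segment $px$, so that $x0,x,x1$ are in clockwise order
about $p$, and join both to $p$ and $x$ by segments. If they are close enough
to the midpoint of $px$, no crossing is created. Around $x$ the clockwise
order is now $p,x0,g,x1$, and it becomes \eqref{order} once $x0$ and $x1$ have
been treated.

Suppose that $B$ is a trap for the set consisting of the empty word and $0$.
For $x$ of length at least $2$, let $W_x$ be the set of words beginning with
$x$. Exactly four arcs enter $W_x$, namely
\[
(g,x),\quad(p,x),\quad(p,x0),\quad(p,x1).
\]
Call $x$ \df{saturated} if all four lie in $B$. The word $00$ is saturated.
If $x$ is saturated, then $B$ also contains all four arcs leaving $W_x$, so
$p,g\in B_x$. As $B_x$ is an interval, \eqref{order} shows that it contains
$xi$, $xi0$ and $xi1$ for some letter $i$. Since also $(p,xi)\in B$, the word
$xi$ is saturated. So there are infinitely many saturated words, although $B$
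is finite. This contradiction and Proposition~\ref{trap} complete the proof.
\end{proof}

The same argument applies if we start from the $3$-regular tree with a
distinguished end in place of a root. This gives Trofimov's grandparent graph
\cite{trofimov}, so the example can also be taken to be vertex-transitive.

\section{Firing}\label{S:firing}

We now begin the proof of Theorem~\ref{T:seven}. We try to build a trap
greedily, by filling in out-sets to make them intervals. In degree $7$ there
is a potential that this procedure never increases, but the procedure need not
stop. In this section we show that if there is no trap, then a run of least
possible potential has a very rigid form. In the next section we show that
such a run can always be improved.

We may assume that $G$ is $7$-regular. Indeed, we can make it so by attaching
infinite trees by single edges, and extend the cyclic orders arbitrarily. A
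trap in the larger graph contains both or neither of the arcs of each
attaching edge, so it restricts to a trap in $G$. For the rest of the proof we
fix a finite set $A$, and \emph{suppose for a contradiction that $A$ has no
trap}.

A \df{state} is a finite balanced set of arcs containing every arc starting in
$A$. A vertex is \df{active} if its out-set is not an interval; thus every
state has an active vertex. A vertex is \df{empty} if its out-set is. To add
or delete an \emph{edge} means to add or delete both of its arcs. To \df{fire}
an active vertex $v$ in a state $B$, choose a shortest interval $J\supseteq
B_v$ and add the edges $vw$ for $w\in J\setminus B_v$. Each such $w$ is said
to \df{receive} an edge. The firing is permitted only if none of these arcs
$(w,v)$ is in $B$ already, and the result is then a state. This proviso is
automatic if $v$ is \df{symmetric}, meaning that each edge at $v$ has both or
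neither of its arcs in $B$. Empty vertices are symmetric, and firing preserves
symmetry.

A state is \df{reachable} from $B$ if it arises from $B$ by zero or more
firings. We call $B$ \df{safe} if, in each state reachable from it, every
active vertex can be fired. The set of all arcs with an end in $A$ is a safe
state.

For a set $S$ of neighbours of a vertex, let $\varphi(S)=1$ if $S$ is an
interval of size $1$ or $2$. Otherwise, let $\varphi(S)$ be the least number
of elements that must be added to $S$ to make an interval. Then
$\varphi\leq2$, because a set of size $2$, $3$ or $4$ has a gap of at least
$3$, $2$ or $1$ elements respectively. Also, $\varphi(S)=0$ only if $S$ is
empty or an interval of size at least $3$, and inserting one element in such a
set gives $\varphi\leq1$. Hence receiving an edge increases $\varphi$ of the
out-set by at most $1$. Call the receipt \df{lossy} if it does not increase
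it.

Let $U(B)$ be the set of vertices whose out-set is changed by some sequence of
firings from $B$. The \df{weight} of $B$ is
\[
\omega(B):=\sum_{v\in U(B)}\varphi(B_v).
\]
A firing that adds $k$ edges reduces $\varphi$ by $k$ at the fired vertex.
Therefore, if $B'$ is reached from $B$ with $\ell$ lossy receipts, then since
$U(B')\subseteq U(B)$,
\begin{equation}\label{mono}
\omega(B')\leq\sum_{v\in U(B)}\varphi(B'_v)\leq\omega(B)-\ell .
\end{equation}
Let $t$ be the least weight of a safe state, and call safe states of weight
$t$ \df{optimal}. If $B$ is optimal then so is $B'$, no receipt is lossy, and
\begin{equation}\label{stale}
v\in U(B)\ \text{ and }\ \varphi(B'_v)>0\quad\Longrightarrow\quad v\in U(B').
\end{equation}

We label the neighbours of a vertex by \df{positions} $0,\dots,6$ modulo $7$,
in cyclic order, choosing the origin and direction as convenient. Write
$[i,j]=\{i,\dots,j\}$. Call $[0,3]\cup\{5\}$ a \df{broken} set, with \df{ends}
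$0$ and $3$ and \df{stray} element $5$. Consider firings from an optimal
state. Since no receipt is lossy, a singleton can receive only an element at
cyclic distance $3$, and $[0,3]$ can receive only $5$. The set $\{0,3\}$,
broken sets, and intervals of size $5$ or $6$ can receive nothing. So the
out-set of an initially empty vertex runs through an initial part of the
sequence
\begin{equation}\label{life}
\emptyset\ \to\ \{0\}\ \to\ \{0,3\}\ \Rightarrow\ [0,3]\ \to\
[0,3]\cup\{5\}\ \Rightarrow\ [0,5]\text{ or }[-2,3],
\end{equation}
where $\to$ is a receipt and $\Rightarrow$ is a firing. Our next aim is to
eliminate the last two steps.

A \df{loop} in a state $B$ is a cycle $v_0,v_1,\dots,v_k,v_0$ of symmetric
vertices, with $k\geq2$ and all its edges in $B$, such that:
\begin{itemize}
\item $B_{v_0}$ is broken, with stray element $v_k$; and
\item for $1\leq i\leq k$, the set $B_{v_i}$ is broken or is an interval of
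size $4$, $5$ or $6$, and has $v_{i-1}$ as an end.
\end{itemize}

\begin{lemma}\label{loop}
An optimal state has no loop.
\end{lemma}

\begin{proof}
Suppose that $B$ is optimal and has a loop. Let $C$ be the directed cycle
formed by $(v_0,v_k)$ and the arcs $(v_i,v_{i-1})$. None of its vertices is in
$A$, so $B\setminus C$ is a state. Deleting $C$ turns the out-set of $v_0$
into $[0,3]$. At each other $v_i$ it turns an interval into an interval of
size at least $3$, or a broken set into $\{0,1,2,5\}$, up to reflection. So
$\varphi$ falls by $1$ at $v_0$ and is unchanged elsewhere, and the active
vertices of $B\setminus C$ are those of $B$ other than $v_0$.

Each of them can be fired in $B\setminus C$, and every such firing is also a
firing in $B$. This is clear off the loop. On the loop, the only shortest
interval containing $\{0,1,2,5\}$ is obtained by adding $6$. This is one of
the two choices for the broken set, and it is permitted by symmetry in $B$.

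After any such firing in $B$, the cycle is still a loop. Indeed, $3$ is an end
of $[-2,3]$, and the only possible receipt on the cycle turns an interval of
size $4$ into a broken set with the same ends. By induction, $B\setminus C$ is
safe and $U(B\setminus C)\subseteq U(B)$. Since $v_0\in U(B)$, we get
$\omega(B\setminus C)<t$, a contradiction.
\end{proof}

\begin{lemma}\label{short}
There is an optimal state $B^*$ such that every vertex of $U(B^*)$ is
symmetric and, under any sequence of firings from $B^*$, stays within the
first four stages of \eqref{life}.
\end{lemma}

\begin{proof}
From any state we can reach a state $B$ for which $U(B)$ avoids a prescribed
finite set, by maximizing the total size of the out-sets on that set. Take an
optimal state $B^0$. Choose $B^1$ reachable from $B^0$ so that all vertices of
$U(B^1)$ are empty in $B^0$, and $B^*$ reachable from $B^1$ so that all
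vertices of $U(B^*)$ are empty in $B^1$. The vertices of $U(B^1)$ are
symmetric and follow \eqref{life}. It suffices to show that there is no
sequence of firings, from a state reachable from $B^1$, whose first step takes
a vertex from $\{0,3\}$ to $[0,3]$ and whose last step sends that vertex an
edge.

Take a shortest such sequence, over all starting states, and let it fire
$u_0,\dots,u_m$. If $u_j$ sends an edge to $u_i$ with $i<j$, then by
\eqref{life} the firings of $u_i,\dots,u_j$ form a sequence of the same kind,
so $(i,j)=(0,m)$. In particular, the $u_i$ are distinct.

We claim that each $u_j$ with $j\geq1$ receives an edge from an earlier $u_i$.
Otherwise its firing could be performed at the very start. If $j=m$, then
$u_0$ would receive an edge while its out-set is $\{0,3\}$, which is lossy. If
$j<m$, this firing does not affect $u_0,\dots,u_{j-1}$, so the other firings
could follow as before, and would form a shorter sequence.

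Tracing back from $u_m$, we obtain a path $u_0=v_0,v_1,\dots,v_k=u_m$ in which
each vertex sends an edge to the next. The edge $v_kv_0$ is added only at the
last step, so $k\geq2$. In the final state $v_0$ has a broken out-set with
stray element $v_k$, and each other $v_i$ has the interval produced by its
firing. If $v_i$ was fired from $\{0,3\}$, then $v_{i-1}$ is an end of this
interval. If it was fired from a broken set, then its previous firing preceded
our sequence, so $v_{i-1}$ was the stray element, and is again an end. Thus we
have a loop, contrary to Lemma~\ref{loop}.
\end{proof}

Fix an infinite sequence of firings from $B^*$ in which every vertex that
becomes active is eventually fired. Let $H$ be the union of its states, and
$X$ the infinite set of fired vertices. Then $H$ is balanced and has no active
vertex. From now on we fix the labels at each $x\in X$ so that $H_x=[0,3]$.

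Every sequence of firings from $B^*$ stays inside $H$, because $[0,3]$ is the
only interval of size $4$ that contains $\{0,3\}$. It follows that $U(B^*)=X$.
Indeed, any other vertex of $U(B^*)$ would acquire a singleton out-set in our
fixed sequence and could never change again, contrary to \eqref{stale}.

In particular, the neighbours of $x\in X$ in positions $1$ and $2$ lie in $X$.
Call them the \df{children} of $x$, and call $x$ their \df{parent}. A child is
fired after its parent, and has that parent in position $0$ or $3$. Write
$x<y$ if $x$ is an ancestor of $y$. Each vertex has finitely many ancestors.
Call $D\subseteq X$ \df{closed} if it is finite and contains the ancestors of
its elements. Firing the vertices of $D$ gives an optimal state $B(D)$, which
consists of $B^*$ and the edges from vertices of $D$ to their children. We
have
\begin{equation}\label{flux}
\sum_{x\in X\setminus D}|B(D)_x|=\sum_{x\in X\setminus D}\varphi(B(D)_x)=t,
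\end{equation}
since this holds for $D=\emptyset$, and each firing removes $2$ from the sums
and adds $2$.

Regard $X$ as a graph whose edges join parents to children. For closed $D$,
every component of $X\setminus D$ is infinite, and has a minimal element,
which contributes $2$ to \eqref{flux}. So the number of components is bounded,
and is non-decreasing in $D$. Choose $D$ to maximize it, and replace $B^*$ by
$B(D)$ and $X$ by $X\setminus D$. Call the finitely many components of $X$
\df{tubes}. A tube now stays connected when any closed set is removed.

\begin{lemma}\label{tube}
If $x$ lies in a tube $T$, then all but finitely many vertices of $T$ are
descendants of $x$.
\end{lemma}

\begin{proof}
Let $Y=\{y:y\geq x\}$ and let $D$ be closed. Of the $2|Y\cap D|$ edges from
vertices of $Y\cap D$ to their children, all but at most $t$ end in $Y\cap D$,
by \eqref{flux}. Hence at most $t$ edges lead to $Y\cap D$ from parents
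outside $Y$. As $D$ is arbitrary, only finitely many edges of $T$ join $Y$ to
$T\setminus Y$. Take $D$ to contain their ends. Then $T\setminus D$ is
connected and meets $Y$, so it lies in $Y$.
\end{proof}

\section{Degree seven}\label{S:seven}

We keep the assumption and notation of the last section. Let $K$ be the finite
set of vertices that are not empty in $B^*$. Every vertex of $X\setminus K$
has two parents, and every vertex outside $K\cup X$ is empty in $H$.

For $x\in X$, form $H^x$ from $H$ by deleting the edges from each $y\geq x$ to
its children. In $H^x$ the out-set of $x$ is $\{0,3\}$, that of each $y>x$ is
$\emptyset$, $\{0\}$ or $\{3\}$, and all other out-sets are as in $H$. So $x$
is the only active vertex. A \df{repair} of $H^x$ is a balanced set with no
active vertex that contains all arcs starting in $A$ and differs from $H^x$ in
finitely many arcs. In the constructions below we delete only arcs starting in
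$X$, which is disjoint from $A$.

\begin{lemma}\label{repair}
No $H^x$ has a repair.
\end{lemma}

\begin{proof}
Let $H'$ be a repair, and let $T$ be the tube of $x$. Choose a closed set
$D\subseteq X\setminus T$ such that no arc in which $H'$ and $H^x$ differ has
an end in $Z:=X\setminus(T\cup D)$. Delete from $H'$ the edges from vertices
of $Z$ to their children. The result is finite by Lemma~\ref{tube}, so it is a
state. It has no active vertex outside $Z$, and agrees with $B(D)$ at the
vertices of $Z$. Firings from it therefore affect only $Z$, and proceed as
they do from $B(D)$. So it is safe, with weight $\sum_{z\in Z}|B(D)_z|$. This
is less than $t$, because $T$ contributes to \eqref{flux}, a contradiction.
\end{proof}

Call an arc $(v,w)$ \df{spare} if $v\notin K$, and either $v\notin X$ or $w$
is in position $4$ or $6$ at $v$. A spare arc is not in $H$, and adding it to
$H$ leaves the out-set of $v$ an interval. For a set of vertices $L$, let
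$R(L)\supseteq L$ be the set of vertices from which a directed path of spare
arcs leads to $L$.

\begin{lemma}\label{spare}
If $L$ is finite, then only finitely many vertices of $X$ lie in or are
adjacent to $R(L)$.
\end{lemma}

\begin{proof}
We first show that each component $C$ of $G\setminus(K\cup X)$ has finitely
many neighbours in $X$. Otherwise it has infinitely many in some tube $T$. Let
$u$ be one of them, and $y$ a child of $u$. By Lemma~\ref{tube} there is a
closed set $D\ni y$ such that $T\setminus D$ consists of vertices empty in
$H^y$. Delete the arc $(y,u)$ from $H^y$, so that every vertex $v\geq y$ has
out-set $\emptyset$, $\{0\}$ or $\{3\}$. We replace this arc by a directed
path from $y$ to $u$. Until the path reaches $T\setminus D$, it steps to the
child in position $1$ if the current out-set is $\{0\}$, and to the child in
position $2$ otherwise. It then runs within the connected set $T\setminus D$
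to a neighbour of $C$, and through $C$ to $u$. This gives a repair of $H^y$, a
contradiction.

Next we show that if $u$ lies in a tube $T$, then $T\cap R(\{u\})$ is finite.
Suppose not. Choose a closed set $D\ni u$ such that each vertex of $T\setminus
D$ has two parents, both descendants of $u$. There is a spare path from
$T\setminus D$ to $u$; let it begin at its last vertex $v$ in $T\setminus D$.
It then contains no descendant of $v$. By reflecting the labels at $v$, we may
assume that it leaves $v$ by position $4$. Let $p$ be the parent of $v$ in
position $0$. Stop the path at its first vertex $u'$ satisfying $u'\leq p$,
and call it $Q$. Let $P$ be a directed path from $v$ to $u'$ which steps first
to $p$, and always from a child to a parent. Then $P$ and $Q$ share only their
endpoints. Replace $P$ by $Q$ in $H^v$. The out-set of $v$ becomes $\{3,4\}$,
each interior vertex of $P$ loses an end of $[0,3]$, and each interior vertex
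of $Q$ gains a spare arc in addition to its arcs in $H$. Again we have a
repair, a contradiction.

By the first paragraph, any vertex is joined to only finitely many vertices of
$X$ by paths with no interior vertex in $K\cup X$. It therefore suffices to
prove that $X\cap R(L)$ is finite. For each vertex of this set outside $L$,
choose a shortest spare path to $L$, and link the vertex to the next vertex of
$X\cup L$ on that path. This gives a forest with finite degrees, rooted in
$L$. If it is infinite, K\"onig's lemma gives distinct vertices
$x_0,x_1,\ldots\in X$ with a spare path from $x_j$ to $x_i$ whenever $j>i$.
Infinitely many of them lie in one tube, contrary to the second paragraph.
\end{proof}

Fix a closed set $F$ containing every vertex of $X$ that lies in or is
adjacent to $R(K)$. Let $D\supseteq F$ be closed, and let $x\in X\setminus D$
have both parents in $D$. Define $B(D,x)$ by adding to $B(D)$ the three edges
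in positions $4,5,6$ at $x$. In other words, we complete $\{0,3\}$ to an
interval the long way round.

\begin{lemma}\label{long}
At most one of the three receipts in the formation of $B(D,x)$ is lossy. If
one is, then $B(D,x)$ is optimal.
\end{lemma}

\begin{proof}
The vertices of $R(K)$ are inactive in $B(D)$ and are not adjacent to $x$. We
claim that none of them receives an edge in any sequence of firings from
$B(D,x)$. Suppose that the first to do so is $r$, from $v$. Since $v$ is
active, $v\notin R(K)$, and so $(v,r)$ is not spare. Thus $v\in X$, and hence
$v\in F\subseteq D$. The out-set of $v$ therefore contains $[0,3]$, and must
be broken. But then $r$ is in position $4$ or $6$, and $(v,r)$ is spare after
all. This proves the claim.

All vertices outside $K$ are symmetric, so $B(D,x)$ is safe. Its weight is at
most the sum of $\varphi$ over the vertices outside $K$. In $B(D)$ this sum is
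$t$, by \eqref{flux}. If $\ell$ receipts are lossy, we deduce that
$t\leq\omega(B(D,x))\leq t-2+3-\ell$.
\end{proof}

A \df{chord} is an edge of $G$ that joins two vertices of $X$ and is not in
$H$. It is in position $4$, $5$ or $6$ at each end. We will use the following
consequence of \eqref{life}.
\begin{quote}
$(*)$ If $xy$ is a chord and both parents of $y$ lie in $D$, then in forming
$B(D,x)$ the receipt at $y$ is lossy, unless $y\in D$ and $x$ is in position
$5$ at $y$.
\end{quote}
We say that a statement holds for \df{far} vertices if it holds for all
vertices of $X$ outside some closed set. Descendants of far vertices are far.
We always take the excluded set large enough that far vertices are at distance
greater than $3$ from $F\cup K$ in $G$.

\begin{lemma}\label{chord}
Every far vertex $x$ has a chord to a vertex that is either incomparable with
$x$, or a descendant of $x$ that is not empty in $H^x$.
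\end{lemma}

\begin{proof}
Let $x_3,\dots,x_7$ be the neighbours of $x$ in positions $3,\dots,7$, so that
$x_3$ and $x_7$ are its parents. If the conclusion fails, each of them is an
ancestor of $x$ or is empty in $H^x$. Consider pairs $3\leq a<b\leq7$ for
which there are paths from $x_a$ and $x_b$ to $x$, always stepping from parent
to child, that meet only at $x$. The pair $(3,7)$ is one. Choose a pair with
$b-a$ least.

The two paths pass through the two parents of $x$. If $x_c<x$ for some
$a<c<b$, a path from $x_c$ to $x$ must therefore meet one of them before $x$.
Following that one from the first meeting shows that $(a,c)$ or $(c,b)$ is
also such a pair. Hence $x_c$ is empty in $H^x$ whenever $a<c<b$.

Delete from $H^x$ the reverses of the arcs of both paths. Then add the arcs
$(x,x_a)$ and $(x,x_b)$, and the edges $xx_c$ for $a<c<b$. The result is
balanced. The out-set of $x$ is $[a,b]$, and each interior vertex of the paths
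has lost an end of $[0,3]$. The vertices $x_c$ are distinct, as $G$ is simple,
so their out-sets are singletons. This is a repair, a contradiction.
\end{proof}

\begin{lemma}\label{incomp}
Every chord at a far vertex has incomparable ends.
\end{lemma}

\begin{proof}
It suffices to show that a far vertex $x$ has no chord to an ancestor. Suppose
that it has, and let $z$ be a maximal such ancestor. We claim that, whatever
the choice of $D$, no receipt other than the one at $z$ is lossy when $B(D,x)$
is formed. Otherwise, by Lemma~\ref{long}, $B(D,x)$ is optimal and the receipt
at $z$ is not lossy. Then $z$ has a broken out-set with stray element $x$.
Take a path from $z$ to $x$ that steps from parent to child. Its interior
vertices have out-set $[0,3]$, by the choice of $z$, and $x$ has out-set
$[3,7]$. So the path and the chord form a loop, contrary to Lemma~\ref{loop}.

If $x$ had a chord to an incomparable vertex $y$, we could let $D$ consist of
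$F$ and the ancestors of $x$ and of $y$. Then $(*)$ would contradict the
claim. So by Lemma~\ref{chord}, $x$ has a chord to some $y>x$ having a parent
$p\not\geq x$. Let $D$ consist of $F$, $p$, and the ancestors of $x$ and of
$p$. Then $B(D)_y=\{p\}$. The receipt at $y$ is not lossy, so $x$ and $p$ are
at distance $3$ in the cyclic order at $y$. As $p$ is in position $0$ or $3$
and $xy$ is a chord, $x$ is in position $4$ or $6$. That is, $(y,x)$ is spare.

Now $y$ is also a far vertex with a chord to an ancestor. Repeating the
argument gives infinitely many vertices of $X$ in $R(\{x\})$, contrary to
Lemma~\ref{spare}.
\end{proof}

\begin{lemma}\label{match}
Every far vertex has a chord that is in position $5$ at both ends.
\end{lemma}

\begin{proof}
Let $F'$ be the closed set excluded in Lemma~\ref{incomp}. Every $x\in
X\setminus F'$ is in position $5$ at some vertex $m(x)\in X$. Otherwise,
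adding the edges in positions $4,5,6$ at $x$ would repair $H^x$, since each
recipient would be empty or would gain position $4$ or $6$ next to $[0,3]$.
We must show that $(x,m(x))$ is spare for only finitely many $x$.

Suppose that it is spare, and that $z:=m(x)$ is not in $F'$. Let $y=m(z)$.
Since $z$ is not in position $5$ at $x$, we have $y\neq x$. Position $5$ at
$z$ is occupied by $x$, so $(z,y)$ is spare. Moreover $y<x$. To see this, let
$D$ consist of $F$ and the ancestors of $x$, $y$ and $z$. As $z$ is
incomparable with both $x$ and $y$, we have $z\notin D$, and also $y\notin D$
unless $y<x$. If $y\notin D$, then by $(*)$ the receipts at both $x$ and $y$
are lossy when $B(D,z)$ is formed, contrary to Lemma~\ref{long}.

Thus the sequence $x,m(x),m(m(x)),\dots$ follows spare arcs until it enters
$F'$, and each term is an ancestor of the term two places earlier. As $x$ has
finitely many ancestors, the sequence does enter $F'$. So $x\in R(F')$, and
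Lemma~\ref{spare} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seven}]
Enlarge the excluded closed set so that the conclusions of Lemmas~\ref{incomp}
and~\ref{match} hold at all vertices of $X$ within distance $3$ of a far
vertex. At these vertices, an edge is in position $5$ only if it is a chord in
position $5$ at both ends.

We claim that all neighbours of a far vertex $z$ lie in $X$. Suppose that
$w\notin X$ is a neighbour, necessarily in position $4$ or $6$. Let $x$ be the
neighbour of $z$ in position $5$, which is incomparable with $z$. Add to $H^x$
the edge $zw$ and the edges in positions $4,5,6$ at $x$. The out-sets of $x$
and $z$ become intervals, of sizes $5$ and $6$. Any recipient other than $z$
and $w$ either was empty, or gains position $4$ or $6$ next to $[0,3]$. So
only $w$ can be active, and by Lemma~\ref{repair} it is. Hence $w$ is adjacent
to $x$, and has out-set $\{x,z\}$.

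Let $x'$ be the third recipient of an edge from $x$, besides $z$ and $w$. The
vertices $x$ and $z$ cut the cyclic order at $w$ into two gaps, and one of
these avoids $x'$. Add the edges from $w$ to the vertices of that gap, which
makes $w$ inactive. The new recipients had the same out-sets as in $H^x$, and
none of them that lies in $X$ has $w$ in position $5$. As before, a recipient
stays inactive unless it is a descendant of $x$. By Lemma~\ref{repair}, $w$ is
therefore adjacent to a descendant of $x$.

Since $w$ is adjacent to $x$, the same argument applies with $x$ and $z$
exchanged. So $w$ is adjacent to a descendant of $z$, which is again far.
Repeating this gives infinitely many neighbours of $w$, which is absurd. The
claim follows.

Finally, take any far vertex $z$. By the claim, its edges in positions $4$ and
$6$ are chords. They lead to vertices incomparable with $z$, at which $z$ is
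not in position $5$. Choose a closed set $D\supseteq F$ that contains these
two vertices and the parents of $z$, but not $z$ itself. By $(*)$, two
receipts are lossy when $B(D,z)$ is formed, contrary to Lemma~\ref{long}.

This contradiction shows that $A$ has a trap. As $A$ was an arbitrary finite
set, Proposition~\ref{trap} provides a recurrent configuration.
\end{proof}

If multiple edges are allowed, with rotors cycling through edges, then the
largest degree for which Theorem~\ref{T:seven} holds is $5$.
Proposition~\ref{trap} is unaffected. In a $5$-regular multigraph, give score
$1$ to a non-interval, $1/2$ to an interval of size $1$ or $2$, and $0$ to any
other interval. Each firing adds one edge and lowers the total score by at
least $1/2$, so firing leads to a trap. On the other hand, double each edge of
the binary tree, and use the order $p,x0,x0,p,x1,x1$ at $x$. A trap containing
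both arcs from $p$ to $x$ must contain both arcs from $x$ to one of its
children, so the root has no trap. This last mechanism is an instance of the
periodic rotor sequences on trees studied by M\"uller and Orenshtein
\cite{mo}.

\section*{Open Questions}

\begin{enumerate}
\item[(i)] The graph of Theorem~\ref{T:eight} has exponential growth. Does
every mechanism on a graph of bounded degree and polynomial growth admit a
recurrent configuration? We do not know this even for the Cayley graphs of
$\Z^3$ with general finite generating sets.
\item[(ii)] Suppose that a planar graph has an embedding with finitely many
vertices in each bounded region. Does every mechanism admit a recurrent
configuration, including those unrelated to the embedding?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ah-trees}
O.~Angel and A.~E. Holroyd.
Rotor walks on general trees.
{\em SIAM J. Discrete Math.}, 25(1):423--446, 2011.

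\bibitem{ah}
O.~Angel and A.~E. Holroyd.
Recurrent rotor-router configurations.
{\em J. Comb.}, 3(2):185--194, 2012. arXiv:1101.2484.

\bibitem{bp}
A.~Bou-Rabee and Y.~Peres.
Eulerian walkers on $\Z^2$ have range exponent $2/3$.
arXiv:2608.23545, 2026.

\bibitem{chan}
S.~H. Chan.
A rotor configuration with maximum escape rate.
arXiv:1810.12784, 2018.

\bibitem{flp}
L.~Florescu, L.~Levine, and Y.~Peres.
The range of a rotor walk.
{\em Amer. Math. Monthly}, 123, 2016. arXiv:1408.5533.

\bibitem{hp}
A.~E. Holroyd and J.~Propp.
Rotor walks and Markov chains.
In {\em Algorithmic Probability and Combinatorics}, Contemp. Math. 520,
pages 105--126. Amer. Math. Soc., 2010.

\bibitem{ll}
I.~Landau and L.~Levine.
The rotor-router model on regular trees.
{\em J. Combin. Theory Ser. A}, 116, 2009. arXiv:0705.1562.

\bibitem{mo}
S.~M\"uller and T.~Orenshtein.
Infinite excursions of rotor walks on regular trees.
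arXiv:1511.05896, 2015.

\bibitem{trofimov}
V.~I. Trofimov.
Automorphism groups of graphs as topological groups.
{\em Math. Notes}, 38:717--720, 1985.

\end{thebibliography}

\end{document}
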